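\documentclass[a4paper, 10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}{}[theorem]

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\ord}{ord}
\numberwithin{equation}{section}

\begin{document}

\title[Length sets characterize almost all abelian $p$-groups]{The system of length sets characterizes \\ almost all abelian $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20M13, 13A05, 11B30, 11R27}
\keywords{Transfer Krull monoids, length sets, zero-sum sequences, Characterization Problem, Davenport constant}

\begin{abstract}
Consider a Krull monoid with finite class group $G$ and with prime divisors in all classes. The Characterization Conjecture predicts that its system of length sets determines $G$. We prove the conjecture for every group $G = C_{n_1} \oplus \ldots \oplus C_{n_r}$ with $\mathsf D (G) = \mathsf D^* (G)$ and $n_r \ge 400\, r\, (n_1 + \ldots + n_{r-1})$. The rank and the smaller invariant factors are arbitrary. It follows that the conjecture holds for almost all abelian groups of order $p^k$ as $k \to \infty$, uniformly in the prime $p$. We also prove it for all $p$-groups of rank at most $p-2$ and, if $p > 100$, for all $p$-groups with pairwise distinct invariant factors.
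\end{abstract}

\maketitle

\section{Introduction} \label{1}

Consider a Krull monoid $H$ with class group $G$ in which every class contains a prime divisor. The standard example is the multiplicative monoid of a ring of algebraic integers. The \emph{length set} $\mathsf L (a)$ of a non-unit $a \in H$ consists of all $k \in \N$ such that $a$ is a product of $k$ atoms, and units have the length set $\{0\}$. The \emph{system of length sets}
\[
\mathcal L (H) = \{ \mathsf L (a) \colon a \in H \}
\]
is determined by $G$, and we denote it by $\mathcal L (G)$.

Only a few of these systems are known explicitly. Geroldinger, Hackl, and Zhong \cite{GHZ} have just determined $\mathcal L (C_3 \oplus C_3 \oplus C_3)$, by an extensive computer-assisted analysis, and they note that much less information suffices to single out this group. For general $G$, an explicit description is out of reach. The central question, which goes back to Narkiewicz \cite[Problem 32]{Na}, is whether the system determines the group. We say that $G$ is \emph{characterized} if $\mathcal L (G) = \mathcal L (G')$ implies $G \cong G'$ for every abelian group $G'$. The \emph{Characterization Conjecture} states that every finite abelian group $G$ with Davenport constant $\mathsf D (G) \ge 4$ is characterized. The main known cases are the following.
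\begin{itemize}
\item[(a)] Cyclic groups and elementary $2$-groups (\cite[Theorem 7.3.3]{GHK}).
\item[(b)] Groups of rank two (Geroldinger and Schmid \cite{GS}).
\item[(c)] The groups $C_2 \oplus C_2 \oplus C_{2n}$ (Schmid \cite{Sc}).
\item[(d)] Homocyclic groups $C_n^r$ (Zhong \cite{Zh26}, completing \cite{GZ17, Zh18a, Zh18b}).
\end{itemize}
Each of these families depends on at most two parameters. Together they contain $O(k)$ of the abelian groups of order $p^k$, whereas the number of all these groups grows like $\exp (c \sqrt k)$.

Our main result covers groups of any rank in which all invariant factors but the largest one can be prescribed freely. For
\begin{equation} \label{eq:G}
G = C_{n_1} \oplus \ldots \oplus C_{n_r} \quad \text{with} \quad 1 < n_1 \mid \ldots \mid n_r \,,
\end{equation}
we set $\mathsf D^* (G) = 1 + \sum_{i=1}^r (n_i-1)$. By Olson's theorem \cite{Ol}, every $p$-group satisfies $\mathsf D (G) = \mathsf D^* (G)$.

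\begin{theorem} \label{1.1}
Let $H$ be a transfer Krull monoid over a group $G$ as in \eqref{eq:G}, with $r \ge 2$. Suppose that $\mathsf D (G) = \mathsf D^* (G)$ and
\[
n_r \ge 400\, r\, (n_1 + \ldots + n_{r-1}) \,.
\]
If $H'$ is a transfer Krull monoid over an abelian group $G'$ and $\mathcal L (H) = \mathcal L (H')$, then $G \cong G'$.
\end{theorem}

For a $p$-group it thus suffices that $n_r/n_{r-1} \ge 400 r^2$. Because this bound is polynomial in the rank, it is met by a typical $p$-group, although such a group has unbounded rank and exponent $|G|^{o(1)}$ (\cite{EL}).

\begin{corollary} \label{1.2}
Let $p$ be a prime and $k \ge 2$. Among the isomorphism classes of abelian groups of order $p^k$, the proportion of those which are not characterized is $O (k^{-1/2} \log k)$, with an absolute implied constant.
\end{corollary}

Our methods also apply to $p$-groups in which $n_r/n_{r-1}$ is small.

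\begin{theorem} \label{1.3}
Let $G$ be a $p$-group as in \eqref{eq:G}, with $r \ge 2$. Then $G$ is characterized in each of the following cases.
\begin{enumerate}
\item $r \le n_1 - 2$, and no invariant factor occurs more than $p-1$ times. This includes all $p$-groups of rank $r \le p-2$.
\item $p > 100$ and $n_1 < \ldots < n_r$.
\end{enumerate}
\end{theorem}

The conjecture itself remains open. In particular, our arguments do not apply when $\mathsf D (G) > \mathsf D^* (G)$, and they do not cover all $p$-groups.

We work with length sets containing $2$ and $\mathsf D (G)$. These come from products $(-U)U$, where $U$ is a minimal zero-sum sequence of maximal length, and they were used for the Characterization Problem in \cite{BGGP, GS, Sc}. There, the analysis rests on a classification of the sequences $U$, which is available only for very special groups. We need no such classification. Instead we construct one sequence $U$ for which the upper part of $\mathsf L \big( (-U)U \big)$ is an arithmetic progression followed by a single further element. In any group with the same exponent and Davenport constant, this length set forces a rigid structure on the sequences realizing it, and its lower part then displays the invariant factors. The exponent is obtained from the work of Geroldinger and Zhong on minimal distances \cite{GZ16, Zh18a}.

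Section \ref{2} contains the background. In Section \ref{3} we describe the factorizations of $(-U)U$ by linear relations. The structural results follow in Section \ref{4}, and the main results are proved in Sections \ref{5} and \ref{6}.

\section{Background on Zero-Sum Sequences and Transfer Krull Monoids} \label{2}

For $a, b \in \Z$, we write $[a,b] = \{ x \in \Z \colon a \le x \le b \}$. Groups are abelian and written additively. If $G$ is as in \eqref{eq:G}, then $\mathsf r (G) = r$ is its rank and $\exp (G) = n_r$ its exponent. We will use that an element of order $\exp (G)$ generates a direct summand of $G$. Also, the order of a subgroup generated by $j$ elements is at most the product of the $j$ largest invariant factors of $G$ (padded with ones if $j > r$).

\subsection{Monoids of Zero-Sum Sequences.}
A \emph{sequence} $S = g_1 \cdot \ldots \cdot g_m$ over $G$ is an element of the free abelian monoid with basis $G$. It has length $|S| = m$ and sum $\sigma (S) = g_1 + \ldots + g_m$, and we put $-S = (-g_1) \cdot \ldots \cdot (-g_m)$. The sequences with sum zero form the monoid $\mathcal B (G)$. Its atoms are the minimal zero-sum sequences, and $\mathcal A (G)$ denotes the set of them. The \emph{Davenport constant} is $\mathsf D (G) = \sup \{ |U| \colon U \in \mathcal A (G) \}$. If $G$ is finite, then every sequence of length $\mathsf D (G)$ has a nonempty zero-sum subsequence. We have $\mathsf D (G) \ge \mathsf D^* (G)$ and $\mathsf D (G_1 \oplus G_2) \ge \mathsf D (G_1) + \mathsf D (G_2) - 1$ (\cite[Section 5.1]{GHK}).

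\subsection{Transfer Krull Monoids.} \label{2.2}
A monoid $H$ is \emph{transfer Krull over $G$} if it has a transfer homomorphism to $\mathcal B (G)$ (see \cite[Section 2]{GHZ}). Krull monoids with class group $G$ and prime divisors in all classes have this property (\cite[Theorem 3.4.10]{GHK}). All we need is that $\mathcal L (H) = \mathcal L \big( \mathcal B (G) \big) = \mathcal L (G)$ in this case.

\begin{lemma} \label{lem:known}
Let $G$ be as in \eqref{eq:G} with $\mathsf D (G) \ge 4$, and let $G'$ be an abelian group with $\mathcal L (G) = \mathcal L (G')$.
\begin{enumerate}
\item $G'$ is finite and $\mathsf D (G') = \mathsf D (G)$.
\item For every $U \in \mathcal A (G)$ with $|U| = \mathsf D (G)$, there is $U' \in \mathcal A (G')$ with $|U'| = \mathsf D (G)$ and $\mathsf L \big( (-U')U' \big) = \mathsf L \big( (-U)U \big)$.
\item $\max \{ \exp (G') - 2, \mathsf r (G') - 1 \} = \max \{ n_r - 2, r - 1 \}$.
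\item If $r \ge 2$, $n_{r-1} < n_r$, and $r + 3 \le n_r$, then $\exp (G') = n_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 is classical (\cite[Proposition 7.3.1]{GHK}). For Part 2, let $B \in \mathcal B (G')$ have the length set $\mathsf L \big( (-U)U \big)$. This set contains $2$ and $\mathsf D (G')$. Hence $B = U'V'$ with atoms $U', V'$, and $0 \nmid B$. Since $|B| \le 2 \mathsf D (G')$, a factorization of length $\mathsf D (G')$ consists of atoms of length two, and $|U'| = |V'| = \mathsf D (G')$. Each of these atoms has one term in $U'$ and one in $V'$, whence $V' = -U'$. Part 3 follows from \cite[Theorem 1.1]{GZ16}, see \cite[Proposition 2.3]{Zh18a}. Part 4 is the case $k = 1$ of \cite[Theorem 1.2]{Zh18a}.
\end{proof}

\section{Basic Properties of Relations} \label{3}

Let $G$ be a finite abelian group and let $S = g_1^{v_1} \cdot \ldots \cdot g_\kappa^{v_\kappa}$ be a sequence over $G$, with $v_1, \ldots, v_\kappa \in \N$. The $g_i$ are understood to be distinct, with one exception: when passing to a quotient of $G$, we keep the index set even if some $g_i$ become equal. Lemmas \ref{lem:isolated} and \ref{lem:box} hold in this situation as well.

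A \emph{relation} of $S$ is a nonzero vector $y \in \Z^\kappa$ with
\[
y_1 g_1 + \ldots + y_\kappa g_\kappa = 0 \quad \text{and} \quad |y_i| \le v_i \ \text{for all $i \in [1, \kappa]$} \,.
\]
Its \emph{length} is $|y| = |y_1| + \ldots + |y_\kappa|$. A sum of vectors is \emph{without cancellation} if its length is the sum of the lengths of the summands. A relation is
\begin{itemize}
\item \emph{minimal} if it is not a sum without cancellation of two relations,
\item \emph{isolated} if it is not a sum of two relations at all.
\end{itemize}
Relations $y^{(1)}, \ldots, y^{(m)}$ are \emph{disjoint} if $\sum_j |y^{(j)}_i| \le v_i$ for all $i$. Every relation is a sum without cancellation of minimal relations, and these are disjoint. We call $S$ \emph{dissociated} if it has no relation. This means that the sums $\sum_i c_i g_i$ with $c_i \in [0, v_i]$ are pairwise distinct.

\subsection{Relations and Factorizations}
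Let $U = g_1^{v_1} \cdot \ldots \cdot g_\kappa^{v_\kappa} \in \mathcal A (G)$ with $|U| \ge 3$. We define the \emph{set of defects}
\[
\mathsf E (U) = \big\{ |U| - l \colon l \in \mathsf L \big( (-U)U \big) \big\} \,.
\]
A possibly empty family $y^{(1)}, \ldots, y^{(m)}$ of minimal relations of $U$ is \emph{admissible} if $\sum_j y^{(j)} = 0$ and $\sum_j |y^{(j)}_i| \le 2 v_i$ for all $i$. Its \emph{defect} is $\frac12 \sum_j \big( |y^{(j)}| - 2 \big)$.

\begin{lemma} \label{lem:defects}
Let $U \in \mathcal A (G)$ with $|U| \ge 3$.
\begin{enumerate}
\item Every relation of $U$ has length at least three, and $\mathsf E (U)$ is the set of defects of the admissible families.
\item If $y^{(1)}, \ldots, y^{(m)}$ are disjoint minimal relations, then $\sum_j \big( |y^{(j)}| - 2 \big) \in \mathsf E (U)$.
\item If $y, z, z'$ are minimal relations with $y = z + z'$, then $\frac12 \big( |y| + |z| + |z'| - 6 \big) \in \mathsf E (U)$.
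\item If there is an index $i$ with $v_i = 1$ such that $y_i \ne 0$ for all relations $y$, then $\mathsf E (U) = \{0\} \cup \{ |y| - 2 \colon y \text{ is a relation of } U \}$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. A relation of length at most two would give a zero-sum subsequence of $U$ of length at most two, or an equality $g_i = g_j$ with $i \ne j$. Now take a factorization of $(-U)U$ and distribute the terms of $U$ and of $-U$ among its atoms. An atom receiving $g_i$ from $U$ and $-g_i$ from $-U$ equals $(-g_i)g_i$. Every other atom defines a minimal relation, if we count terms from $U$ positively and terms from $-U$ negatively. These $m$ relations form an admissible family, and each admissible family arises in this way. The factorization has length $m + |U| - \frac12 \sum_j |y^{(j)}|$.

2. The family of all $\pm y^{(j)}$ is admissible.

3. The family $-y, z, z'$ is admissible, because $|y_i| + |z_i| + |z'_i| = 2 \max \{ |y_i|, |z_i|, |z'_i| \}$.

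4. All relations are minimal, and a nonempty admissible family has the form $y, -y$.
\end{proof}

\begin{lemma} \label{lem:isolated}
Let $U \in \mathcal A (G)$ and let $y$ be a relation of $U$.
\begin{enumerate}
\item Suppose that $|U| = \mathsf D (G)$. Then the terms of $U$ generate $G$. If $y$ is isolated, then all its coordinates are nonzero.
\item Suppose that $y$ is minimal but not isolated, and that no relation is disjoint from $y$. Then $y$ is a sum of two minimal relations.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $i \in [1, \kappa]$ and $0 \ne h \in G$. The sequence $(-h) g_i^{-1} U$ has a nonempty zero-sum subsequence, which must contain $-h$. Thus every element of $G$ is the sum of a possibly empty subsequence of $g_i^{-1} U$. In particular, the terms of $U$ generate $G$. Adding $g_i$, we see that every element of $G$ has the form $\sum_j c_j g_j$ with $c \in \prod_j [0, v_j]$ and $c_i \ge 1$.

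Write $y = y^+ - y^-$ with the positive and negative parts of $y$, and choose such a vector $c$ for the element $\sum_j y^+_j g_j$. If $y_i = 0$, then $y = (y^+ - c) + (c - y^-)$ is a sum of two relations.

2. Write $y = z + z'$ with relations $z, z'$ for which $|z| + |z'|$ is as small as possible. Assume that one of them is not minimal, say $z = z^{(1)} + z^{(2)}$ without cancellation. The vector $y - z^{(1)} = z^{(2)} + z'$ lies coordinatewise between $y$ and $z'$. It is nonzero, since otherwise $y$ would be disjoint from $z^{(2)}$. So it is a relation, and our choice gives $|z^{(2)} + z'| = |z^{(2)}| + |z'|$. Hence the sum $y = z^{(2)} + (z^{(1)} + z')$ is without cancellation. As $y$ is minimal, we get $y = z^{(2)}$. But then $y$ is disjoint from $z^{(1)}$, a contradiction.
\end{proof}

\subsection{Dissociated Sequences}
The idea of comparing the sides of a box of distinct sums with the invariant factors is taken from the work of Klopsch and Lev on positive diameters \cite{KL}. We need a version with an error term.

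\begin{lemma} \label{lem:box}~
\begin{enumerate}
\item Let $a_1 \ge \ldots \ge a_m$ and $b_1, \ldots, b_m$ be positive real numbers with $a_1 \cdots a_j \le b_1 \cdots b_j$ for all $j \in [1,m]$. Then
\[
\sum_{i=1}^m \big( \sqrt{b_i} - \sqrt{a_i} \big)^2 \le \sum_{i=1}^m (b_i - a_i) \,.
\]
\item Let $S$ be a nonempty dissociated sequence over $G$, and let $a - 1$ be the largest multiplicity in $S$. Then $\big( \sqrt{\exp (G)} - \sqrt a \big)^2 \le \mathsf D^* (G) - 1 - |S|$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. We have
\[
(b_i - a_i) - \big( \sqrt{b_i} - \sqrt{a_i} \big)^2 = 2 a_i \big( \sqrt{b_i/a_i} - 1 \big) \ge a_i \log (b_i/a_i) \,.
\]
The partial sums of the numbers $\log (b_i/a_i)$ are nonnegative and the $a_i$ decrease. Hence $\sum_i a_i \log (b_i/a_i) \ge 0$ by partial summation.

2. Let $a_1 - 1 \ge a_2 - 1 \ge \ldots$ be the multiplicities of $S$ and let $b_1 \ge b_2 \ge \ldots$ be the invariant factors of $G$. Pad the lists $(a_i)$ and $(b_i)$ with ones to the same length. The subgroup generated by the $j$ most frequent terms of $S$ has at least $a_1 \cdots a_j$ and at most $b_1 \cdots b_j$ elements. Thus Part 1 applies.
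\end{proof}

\section{Structural Properties of Atoms of Maximal Length} \label{4}

\subsection{On atoms whose set of defects has a long gap}

\begin{proposition} \label{prop:structure}
Let $G$ be a finite abelian group with $\exp (G) = n$ and $\mathsf D (G) = n + \ell - 1$, and let $W$ be an integer with $2 \le \ell \le W \le n/64$. Let $U \in \mathcal A (G)$ with $|U| = \mathsf D (G)$ have the following properties.
\begin{itemize}
\item[(a)] $\mathsf E (U) \cap [W+1, n-W-1] = \emptyset$.
\item[(b)] The equations $\delta_1 + \delta_2 = \delta_3$ and $\delta_1 + \delta_2 + \delta_3 = 2 \delta_4$ have no solutions in $\mathsf E (U) \cap [1, W]$.
\end{itemize}
Then there is $g \in G$ of order $n$ such that
\[
U = g^{n-1} T \quad \text{with} \quad T = f_1^{b_1 - 1} \cdot \ldots \cdot f_t^{b_t - 1} f_{t+1} \,,
\]
where $b_1 \ge \ldots \ge b_t$ are the invariant factors of $Q = G/\langle g \rangle$. In particular, $\mathsf D (G) = \mathsf D^* (G)$ and $\mathsf r (G) = t+1$. Denoting images in $Q$ by bars, we have moreover:
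\begin{enumerate}
\item For $j \in [1,t]$, the group $Q_j = \langle \overline{f_1}, \ldots, \overline{f_j} \rangle$ has order $b_1 \cdots b_j$. In every vanishing integer combination of $\overline{f_1}, \ldots, \overline{f_j}$, all coefficients are divisible by $b_j$.
\item Every relation $z$ of $\overline T$ has only nonzero coordinates, and there is an integer $x(z)$ with
\[
\sum_{i=1}^{t+1} z_i f_i = x(z) g \quad \text{and} \quad |z| + |x(z)| - 2 \in \mathsf E (U) \cap [1, W] \,.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
We establish three claims.

\begin{claim} \label{A1}
$U$ has a term $g$ of order $n$ whose multiplicity $w$ satisfies $n/2 + 3W \le w \le n-1$.
\end{claim}

\begin{proof}[Proof of \ref{A1}]
Let $\delta = \max \big( \mathsf E (U) \cap [0,W] \big)$ and choose an admissible family $(y^{(j)})$ with defect $\delta$. For every $i$, remove $\frac12 \sum_j |y_i^{(j)}|$ copies of the $i$-th term from $U$. Since $|y^{(j)}| \le 3 ( |y^{(j)}| - 2)$, at most $3W$ terms are removed. Let $S$ be a subsequence of the remaining sequence with $|S| = n - 3W$.

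Assume that $S$ has a relation. Then it has a minimal one, say $y$, and $|y| - 2 \in [1,W]$ by Lemma \ref{lem:defects}.2 and (a). Adjoining $y$ and $-y$ to our family gives a defect in $[\delta + 1, 2W]$. This contradicts (a) or the choice of $\delta$. So $S$ is dissociated.

Let $g$ be a most frequent term of $S$, with multiplicity $a - 1$. Since $\mathsf D^* (G) - 1 - |S| \le 4W$, Lemma \ref{lem:box}.2 gives $\sqrt a \ge \sqrt n - 2 \sqrt W \ge \frac34 \sqrt n$. Hence $a \ge n/2 + 4W$. Thus $\ord (g) \ge a > n/2$, which means $\ord (g) = n$. Finally, $w \ge a - 1$, and $w \le n-1$ because $U$ is an atom with $|U| > n$.
\end{proof}

Write $U = g^w T$ with $T = f_1^{v_1} \cdot \ldots \cdot f_\kappa^{v_\kappa}$ and $v_1 \ge \ldots \ge v_\kappa$. Then $|T| < n/2 - 2W$ and $G \cong Q \oplus C_n$. For a relation $z$ of $\overline T$, define $x(z)$ by $\sum_i z_i f_i = x(z) g$ and $-n/2 < x(z) \le n/2$. Adjoining the coordinate $-x(z)$ at $g$, we obtain a relation $\widehat z$ of $U$.

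\begin{claim} \label{A2}
Let $z$ be a relation of $\overline T$. Then $\widehat z$ is minimal, $|\widehat z| - 2 \in \mathsf E (U) \cap [1,W]$, and $z$ is isolated.
\end{claim}

\begin{proof}[Proof of \ref{A2}]
We have $|\widehat z| < n - 2W$. Write $\widehat z$ as a sum without cancellation of minimal relations $y^{(j)}$. By Lemma \ref{lem:defects}.2 and (a), all nonempty subsums of the numbers $|y^{(j)}| - 2$ lie in $\mathsf E (U) \cap [1,W]$. By (b), there is only one summand. This proves the first two assertions and shows that $|x(z)| \le W + 1$.

Assume that $z = z' + z''$ with relations $z', z''$ of $\overline T$. Then $x(z) \equiv x(z') + x(z'') \pmod n$. As $3(W+1) < n$, this is an equality, whence $\widehat z = \widehat{z'} + \widehat{z''}$. The defect provided by Lemma \ref{lem:defects}.3 is positive and at most $3W/2$, so it lies in $[1,W]$ by (a). This contradicts (b).
\end{proof}

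The vector $v = (v_1, \ldots, v_\kappa)$ is a relation of $\overline T$. Since it is isolated, $\overline T$ is an atom over $Q$. Therefore
\[
\ell \le n + \ell - 1 - w = |T| \le \mathsf D (Q) \le \mathsf D (G) - (n-1) = \ell \,.
\]
It follows that $w = n-1$, $\sigma (T) = g$, and $|T| = \mathsf D (Q) = \ell$. By Lemma \ref{lem:isolated}.1, the $\overline{f_i}$ generate $Q$, and all relations of $\overline T$ have only nonzero coordinates. This proves Part 2, once the form of $T$ is known.

\begin{claim} \label{A3}
We have $\kappa = t+1$ and $v = (b_1 - 1, \ldots, b_t - 1, 1)$, and $|Q_j| = b_1 \cdots b_j$ for all $j \in [1,t]$.
\end{claim}

\begin{proof}[Proof of \ref{A3}]
Note that $t \ge 1$ because $\ell \ge 2$. Let $p$ be a prime dividing $b_t$. If $\kappa \le t$, then the images of the $f_i$ form a basis of $Q/pQ \cong C_p^t$. Hence $p$ divides every $v_i$, and $g = \sigma (T) \in pG$. This is impossible since $\ord (g) = \exp (G)$. Thus $\kappa \ge t+1$.

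Put $a_i = v_i + 1$. Let $b_i = 1$ for $i \in [t+1, \kappa - 1]$, and let $b_\kappa = 2$. No relation of $\overline T$ vanishes at the index $\kappa$. Hence, for $j < \kappa$,
\begin{equation} \label{eq:partial}
a_1 \cdots a_j \le | \langle \overline{f_1}, \ldots, \overline{f_j} \rangle | \le b_1 \cdots b_j \,.
\end{equation}
Three distinct vectors $c, c', c'' \in \prod_i [0, v_i]$ cannot represent the same element of $Q$, because $c - c'' = (c - c') + (c' - c'')$ would not be isolated. So $a_1 \cdots a_\kappa \le 2 |Q| = b_1 \cdots b_\kappa$. On the other hand,
\[
\sum_{i=1}^\kappa (b_i - a_i) = \mathsf D^* (Q) - |T| \le 0 \,.
\]
By Lemma \ref{lem:box}.1, we have $a_i = b_i$ for all $i$. Since every $a_i \ge 2$, this forces $\kappa = t+1$, and equality holds in \eqref{eq:partial}.
\end{proof}

It remains to prove the second assertion of Part 1. Put $Q_0 = \{0\}$. We show by induction that $Q_j$ is isomorphic to $C_{b_1} \oplus \ldots \oplus C_{b_j}$ and is a direct summand of $Q$. If this holds for $j-1$, then a complement of $Q_{j-1}$ has exponent $b_j$. The projection of $\overline{f_j}$ to this complement has order $|Q_j/Q_{j-1}| = b_j$, so it generates a direct summand, as required. Consequently $Q_j/b_j Q_j \cong C_{b_j}^j$. The images of $\overline{f_1}, \ldots, \overline{f_j}$ generate this group and hence form a basis of it.
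\end{proof}

\subsection{On a family of length sets and their realizations}
In this subsection, $G$ is as in \eqref{eq:G} with $r \ge 2$, and we set
\begin{equation} \label{eq:notation}
n = n_r, \quad s = r - 1, \quad \ell = 1 + \sum_{i=1}^s (n_i - 1), \quad \lambda (I) = \sum_{i \in I} (n_i - 2) \ \text{ for } I \subset [1,s] \,.
\end{equation}
Thus $\mathsf D^* (G) = n + \ell - 1$ and $\lambda ([1,s]) = \ell - s - 1$.

\begin{lemma} \label{lem:example}
Let $X \in \N_0$ be a multiple of $n_s$, let $M = X + 2$, and suppose that $\ell + sM < n$. Then there is $U \in \mathcal A (G)$ of length $N = \mathsf D^* (G)$ with
\[
\mathsf E (U) = \{0\} \cup \{ \ell - 1 + jM \colon j \in [0,s] \} \cup \{ N - 2 - 2 \lambda (I) - |I| M \colon I \subset [1,s] \} \,.
\]
\end{lemma}

\begin{proof}
Let $(e_1, \ldots, e_s, e)$ be a basis of $G$ with $\ord (e_i) = n_i$ and $\ord (e) = n$. We define
\[
h_i = e_i - \Big( 1 + \frac{X}{n_i} \Big) e \ \text{ for } i \in [1,s], \qquad h_0 = e - \sum_{i=1}^s (n_i - 1) h_i \,,
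\]
and $U = h_0\, e^{n-1} \prod_{i=1}^s h_i^{n_i - 1}$. Then $\sigma (U) = 0$. Reducing modulo $\langle e \rangle$, we see that $h_0^{-1} U$ is dissociated. So $U$ is an atom.

Up to sign, a relation of $U$ has the coordinate $1$ at $h_0$. Its coordinate at $h_i$ is then $-1$ or $n_i - 1$; let $I$ be the set of all $i$ for which it is $-1$. The coordinates at $h_0, \ldots, h_s$ contribute $\ell - \lambda (I)$ to the length. They contribute $x e$ to the sum, where
\[
x = 1 + \sum_{i \in I} (n_i + X) = 1 + \lambda (I) + |I| M \in [1, n-1] \,.
\]
Hence the coordinate at $e$ is $-x$ or $n - x$, and all these choices give relations. (Since $x \not\equiv 0 \pmod n$, the elements $h_0, \ldots, h_s, e$ are distinct also for $s = 1$.) The two lengths are $\ell + 1 + |I| M$ and $N - 2 \lambda (I) - |I| M$. Now Lemma \ref{lem:defects}.4 applies.
\end{proof}

\begin{proposition} \label{prop:realization}
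Suppose that $\mathsf D (G) = \mathsf D^* (G)$. Let $X \in \N_0$ be a multiple of $n_s$, let $M = X + 2$, and let $W = \ell + sM$. Suppose that $n \ge 64 W$ and that
\[
M \ge \ell \qquad \text{or} \qquad \big( X = 0 \ \text{ and } \ \ell > 4s + 1 \big) \,.
\]
Let $G'$ be an abelian group with $\mathcal L (G') = \mathcal L (G)$. Then $\exp (G') = n$, and there is $U' \in \mathcal A (G')$ satisfying the hypotheses of Proposition \ref{prop:structure}, with the given $\ell$ and $W$. In the notation of that proposition, the following holds.
\begin{enumerate}
\item For every relation $z$ of $\overline T$ we have $\lambda (z) := \ell - |z| \ge 0$, and there is $j(z) \in [0,s]$ with $|x(z)| = 1 + \lambda (z) + j(z) M$.
\item $\{ 2 \lambda (z) + j(z) M \colon z \text{ is a relation of } \overline T \} = \{ 2 \lambda (I) + |I| M \colon I \subset [1,s] \}$.
\item $\mathsf D (G') = \mathsf D^* (G')$ and $\mathsf r (G') \le r$.
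\end{enumerate}
\end{proposition}

\begin{proof}
Let $N = \mathsf D (G)$. Since $\max \{ r, n_s \} \le \ell \le n/64$, Lemma \ref{lem:known} gives $\exp (G') = n$. It also gives an atom $U'$ over $G'$ of length $N = \mathsf D (G')$ whose set of defects is the one in Lemma \ref{lem:example}.

The numbers $\ell - 1 + jM$ are at most $W$, and the numbers $N - 2 - 2 \lambda (I) - |I| M$ are at least $n - W$. So (a) holds. If $M \ge \ell$, then the elements of $\mathsf E (U') \cap [1,W]$ are congruent to $\ell - 1 \not\equiv 0$ modulo $M$. In the other case, they lie between $\ell - 1$ and $\ell - 1 + 2s < \frac32 (\ell - 1)$. Both facts imply (b).

1. We have $|z| \le |T| = \ell$, and $|z| + |x(z)| - 2 = \ell - 1 + jM$ for some $j \in [0,s]$ by Proposition \ref{prop:structure}.2.

2. Every relation of $U' = g^{n-1} T$ restricts to a relation $z$ of $\overline T$, and so it involves $f_{t+1}$. By Part 1, we have $x(z) \ne 0$. Hence $z$ has exactly two extensions to a relation of $U'$, of lengths
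\[
|z| + |x(z)| \le W + 2 \quad \text{and} \quad |z| + n - |x(z)| = N - 2 \lambda (z) - j(z) M > W + 2 \,.
\]
The assertion follows from Lemma \ref{lem:defects}.4 by comparing the elements of $\mathsf E (U')$ that exceed $W$.

3. The first assertion is part of Proposition \ref{prop:structure}. By Part 2, there is a relation $z$ with $2 \lambda (z) + j(z) M = 2 (\ell - s - 1) + sM$. Since $j(z) \le s$, we get $|z| \le s + 1$. All $t+1$ coordinates of $z$ are nonzero, whence $\mathsf r (G') = t + 1 \le r$.
\end{proof}

\section{Proof of Theorem \ref{1.1} and of Corollary \ref{1.2}} \label{5}

\begin{proof}[Proof of Theorem \ref{1.1}]
By Subsection \ref{2.2}, we have $\mathcal L (G) = \mathcal L (G')$. We use the notation \eqref{eq:notation}, so that $n \ge 400\, r \ell$. Since $n_s \le \ell$, there is a multiple $X$ of $n_s$ in $[4 \ell, 5 \ell]$. Then $4 \ell < M \le 6 \ell$ and $W \le 6 r \ell$, whence Proposition \ref{prop:realization} applies.

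It shows that $\exp (G') = n$, that $\mathsf D^* (G') = \mathsf D (G') = n + \ell - 1$, and that $\mathsf r (G') \le r$. Therefore $G'$ satisfies the hypotheses of the theorem as well, with the same $n$ and $\ell$. By symmetry, $\mathsf r (G') = r$.

Let $u$ be the number of $i \in [1,s]$ with $n_i \ge 3$, and let $u'$ be the corresponding number for $G'$. If $u, u' \le 1$, then both groups are isomorphic to $C_2^{s-1} \oplus C_{\ell - s + 1} \oplus C_n$. So, after exchanging $G$ and $G'$ if necessary, we may suppose that
\[
u' \ge 2 \quad \text{and} \quad u' \ge u \,.
\]

We take $U' = g^{n-1} T$ from Proposition \ref{prop:realization}, where now $t = s$. For the rest of the proof, a relation means a relation of $\overline T$. Let $v = (b_1 - 1, \ldots, b_s - 1, 1)$ and let $\varepsilon_1, \ldots, \varepsilon_{s+1}$ be the unit vectors. Then $v$ is a relation with $x(v) = 1$. Let $\mathcal R$ be the set of relations $z$ with $x(z) > 0$. It contains exactly one of $z$ and $-z$ for every relation $z$. Since $0 \le 2 \lambda < M$ on both sides of Proposition \ref{prop:realization}.2, we obtain
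\begin{equation} \label{eq:pairs}
\big\{ \big( j(z), \lambda (z) \big) \colon z \in \mathcal R \big\} = \big\{ \big( |I|, \lambda (I) \big) \colon I \subset [1,s] \big\} \,.
\end{equation}

For $z \in \mathcal R$, we define $\psi (z) = 1 + \lambda (z)$ and $\psi (-z) = - \psi (z)$. Thus every relation $z$ satisfies
\begin{equation} \label{eq:sphere}
|\psi (z)| = \ell + 1 - |z| = 1 + \sum_{i=1}^{s+1} (v_i - |z_i|) \quad \text{and} \quad \psi (z) \equiv x(z) \pmod M \,.
\end{equation}

\begin{claim} \label{B1}
If four relations satisfy $z - z' = y - y'$, then $x(z) - x(z') = x(y) - x(y')$ and $\psi (z) - \psi (z') = \psi (y) - \psi (y')$.
\end{claim}

\begin{proof}[Proof of \ref{B1}]
The first equation holds modulo $n$, and $|x| \le W + 1 < n/4$. Hence the second equation holds modulo $M$, and $|\psi| \le \ell < M/4$.
\end{proof}

Let $l \in [1,s]$. By Proposition \ref{prop:structure}.1, we have $b_l \overline{f_l} \in Q_{l-1}$, and every element of $Q_{l-1}$ can be written as $\sum_{i < l} c_i \overline{f_i}$ with $c_i \in [0, v_i]$. So there is a relation $y^{(l)}$ with
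\[
y^{(l)}_i = v_i \ \text{ for } i > l, \qquad y^{(l)}_l = -1, \qquad y^{(l)}_i \in [1, v_i] \ \text{ for } i < l \,.
\]
(Recall that relations have no zero coordinates.) Applying Proposition \ref{prop:structure}.1 to $v - y^{(l)}$, we get
\begin{equation} \label{eq:congruence}
y^{(l)}_i \equiv v_i \equiv -1 \pmod {b_l} \quad \text{for all } i < l \,.
\end{equation}

\begin{claim} \label{B2}
$y^{(1)} \in \mathcal R$.
\end{claim}

\begin{proof}[Proof of \ref{B2}]
We have $y^{(1)} = v - b_1 \varepsilon_1$ and $|\psi (y^{(1)})| = b_1 - 1$. Assume that $\psi (y^{(1)}) = 1 - b_1$. Let $z = y^{(2)}$ and write $z_1 = b_1 - c$ with $c \in [1, b_1 - 1]$. Then $z' = z - b_1 \varepsilon_1$ is a relation. Since $\psi (v) = 1$, Claim \ref{B1} gives $\psi (z') = \psi (z) - b_1$. Hence, by \eqref{eq:sphere},
\[
|\psi (z) - b_1| - |\psi (z)| = |z| - |z'| = b_1 - 2c \,.
\]
As $|b_1 - 2c| < b_1$, this forces $0 < \psi (z) < b_1$ and then $\psi (z) = c$. But \eqref{eq:sphere} gives $|\psi (z)| = c + b_2 - 2$, and $b_2 \ge 3$ because $u' \ge 2$. This is a contradiction.
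\end{proof}

\begin{claim} \label{B3}
Let $l \in [1, u']$. Then $y^{(l)} = v - b_l \varepsilon_l \in \mathcal R$, and every $z \in \mathcal R$ has $z_l \in \{ v_l, -1 \}$. Exchanging these two values of the $l$-th coordinate maps $\mathcal R$ to itself.
\end{claim}

\begin{proof}[Proof of \ref{B3}]
We use induction on $l$. For $l = 1$, the first assertion is Claim \ref{B2}. Let $l \ge 2$. If $-y^{(l)} \in \mathcal R$, then the induction hypothesis gives $y^{(l)}_1 = 1$. This contradicts \eqref{eq:congruence}, since $b_l \ge 3$. So $y^{(l)} \in \mathcal R$, and the induction hypothesis gives $y^{(l)}_i = v_i$ for all $i < l$. This proves the first assertion.

In particular, $b_l \overline{f_l} = 0$ and $\psi (y^{(l)}) - \psi (v) = b_l - 2$. Let $z \in \mathcal R$. We distinguish two cases, and in both of them $c \in [1, b_l - 1]$.

Suppose that $z_l = b_l - c$. Then $z' = z - b_l \varepsilon_l$ is a relation, and $\psi (z') = \psi (z) + b_l - 2 > 0$ by Claim \ref{B1}. So $z' \in \mathcal R$. By \eqref{eq:sphere}, we have $b_l - 2 = |z| - |z'| = b_l - 2c$, whence $c = 1$.

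Suppose that $z_l = -c$. Then $z' = z + b_l \varepsilon_l$ is a relation. Claim \ref{B1} and \eqref{eq:sphere} give
\[
\psi (z') = \psi (z) - (b_l - 2) \quad \text{and} \quad |\psi (z')| = \psi (z) - (b_l - 2c) \,.
\]
If $\psi (z') < 0$, then adding these equations yields $\psi (z) = b_l - c - 1$. However, \eqref{eq:sphere} shows that $\psi (z) \ge 1 + (v_l - c) = b_l - c$. Thus $\psi (z') > 0$, which means that $z' \in \mathcal R$ and $c = 1$.
\end{proof}

For $l \in [1, u']$, put $j_l = j (y^{(l)})$. Since $\lambda (y^{(l)}) = b_l - 2 > 0$, it follows from \eqref{eq:pairs} that $j_l \ge 1$. On $\mathcal R$ we have $j = (x - \psi)/M$. So, by Claim \ref{B1}, changing the $l$-th coordinate of an element of $\mathcal R$ from $v_l$ to $-1$ increases $j$ by $j_l$ and $\lambda$ by $b_l - 2$.

The coordinates with index greater than $u'$ are always $\pm 1$. Hence $z \in \mathcal R$ has $\lambda (z) = 0$ if and only if $z_l = v_l$ for all $l \le u'$. By \eqref{eq:pairs}, the values of $j$ on these relations form the interval $[0, s-u]$. Together with Claim \ref{B3}, this shows that the set \eqref{eq:pairs} equals
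\[
\Big\{ \Big( a + \sum_{l \in J} j_l, \ \sum_{l \in J} (b_l - 2) \Big) \colon a \in [0, s-u], \ J \subset [1, u'] \Big\} \,.
\]
The largest first component in \eqref{eq:pairs} is $s$, whence $j_1 + \ldots + j_{u'} = u \le u'$. Therefore $u = u'$ and $j_1 = \ldots = j_u = 1$.

Finally, let $j \in [1,u]$. We compute in two ways the largest $\lambda$ for which $(j, \lambda)$ lies in \eqref{eq:pairs}, and obtain
\[
(b_1 - 2) + \ldots + (b_j - 2) = (n_s - 2) + \ldots + (n_{s-j+1} - 2) \,.
\]
Thus $b_l = n_{s-l+1}$ for all $l \in [1,u]$. For $l \in [u+1, s]$, both numbers equal $2$. It follows that $G' \cong Q \oplus C_n \cong G$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{1.2}]
The abelian groups of order $p^k$ correspond to the partitions $\alpha_1 \ge \alpha_2 \ge \ldots$ of $k$. Let $P(k)$ be their number and let $d = \lceil \log_2 (400 k^2) \rceil$. We may suppose that $k > 2d$. Let $\alpha_1 - \alpha_2 \ge d$, where $\alpha_2 = 0$ for the cyclic group. If the group is not cyclic, then $r \le k$ and
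\[
400\, r\, (n_1 + \ldots + n_{r-1}) \le 400\, k^2 p^{\alpha_2} \le p^{\alpha_1} \,.
\]
So it is characterized by Theorem \ref{1.1} and Olson's theorem. The cyclic group is characterized by \cite[Theorem 7.3.3]{GHK}.

Subtracting $d$ from $\alpha_1$ shows that exactly $P(k-d)$ partitions satisfy $\alpha_1 - \alpha_2 \ge d$. The formula of Hardy and Ramanujan \cite{HR},
\[
P(k) = \frac{\exp \big( \pi \sqrt{2k/3} \big)}{4 \sqrt 3\, k} \big( 1 + O (k^{-1/2}) \big) \,,
\]
gives $P(k-d)/P(k) = 1 - O (d/\sqrt k)$.
\end{proof}

\section{Proof of Theorem \ref{1.3}} \label{6}

\begin{proof}[Proof of Theorem \ref{1.3}]
In both cases, no invariant factor of $G$ occurs more than $p-1$ times. Let $G'$ be an abelian group with $\mathcal L (G') = \mathcal L (G)$.

\begin{claim} \label{C1}
If $\exp (G') = n_r$ and $\mathsf r (G') \le r$, then $G' \cong G$.
\end{claim}

\begin{proof}[Proof of \ref{C1}]
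The group $G'$ is a $p$-group, say with invariant factors $n'_1, \ldots, n'_{r'}$. By Lemma \ref{lem:known}.1 and Olson's theorem,
\[
n_1 + \ldots + n_r = n'_1 + \ldots + n'_{r'} + (r - r') \cdot 1 \,.
\]
Both sides are sums of $r$ powers of $p$. The left side is the expansion in base $p$, which is the unique such representation with the least number of summands. So the summands agree, whence $r = r'$ and $G \cong G'$.
\end{proof}

1. Let $(e_1, \ldots, e_r)$ be a basis of $G$ with $\ord (e_i) = n_i$, and let $U = (e_1 + \ldots + e_r) \prod_{i=1}^r e_i^{n_i - 1}$. Up to sign, the relations of $U$ have the coordinate $1$ at $e_1 + \ldots + e_r$ and the coordinate $-1$ or $n_i - 1$ at $e_i$. By Lemma \ref{lem:defects}.4,
\[
\mathsf E (U) = \{0\} \cup E, \quad \text{where} \quad E = \Big\{ r - 1 + \sum_{i \in I} (n_i - 2) \colon I \subset [1,r] \Big\} \,.
\]
Distinct elements of $E$ differ by at least $n_1 - 2 \ge r$. Indeed, let $q$ be the largest invariant factor that occurs with different multiplicities in the two sums. The powers $q'$ of $p$ with $n_1 \le q' < q$ account for a difference of at most $(p-1) \sum_{q'} q' = q - n_1$. So the total difference is at least $(q - 2) - (q - n_1)$.

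By Lemma \ref{lem:known}.2, there is $U' \in \mathcal A (G')$ with $|U'| = \mathsf D (G')$ and $\mathsf E (U') = \mathsf E (U)$. Every minimal relation $y$ of $U'$ has $|y| - 2 \in E$, and so $|y| - 2 \ge r-1$. An admissible family with defect $r - 1$ has at least two members. Hence there is a minimal relation $y$ with $|y| = r + 1$.

\begin{claim} \label{C2}
The relation $y$ is isolated.
\end{claim}

\begin{proof}[Proof of \ref{C2}]
If some relation were disjoint from $y$, then so would be a minimal one. By Lemma \ref{lem:defects}.2, two elements of $E$ would then differ by $r - 1$, which is impossible. Assume that $y$ is not isolated. By Lemma \ref{lem:isolated}.2, we have $y = z + z'$ with minimal relations $z$ and $z'$. Put $\delta = |z| - 2$ and $\delta' = |z'| - 2$, say $\delta \le \delta'$. Then $\delta' - \delta \le r + 1$. By Lemma \ref{lem:defects}.3, the number $\delta'' = \frac12 (\delta + \delta' + r - 1)$ lies in $E$, and
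\[
-1 \le \delta'' - \delta' = \tfrac12 \big( r - 1 - (\delta' - \delta) \big) \le \tfrac12 (r-1) \,.
\]
Thus $|\delta'' - \delta'| < r$, whence $\delta'' = \delta'$. But then $\delta' - \delta = r - 1$, a contradiction.
\end{proof}

By Lemma \ref{lem:isolated}.1, the terms of $U'$ generate $G'$, and at most $|y| = r+1$ of them are distinct. If there are exactly $r+1$, then all coordinates of $y$ are $\pm 1$, so that one generator is redundant. Hence $\mathsf r (G') \le r \le n_r - 2$. Now Lemma \ref{lem:known}.3 gives $\exp (G') = n_r$, and Claim \ref{C1} applies.

2. In the notation \eqref{eq:notation}, we have
\[
100 s < \ell \le \frac{n}{p} + \frac{n}{p^2} + \ldots = \frac{n}{p-1} \le \frac{n}{100} \,.
\]
For $X = 0$, it follows that $64 W = 64 (\ell + 2s) \le n$ and $\ell > 4s + 1$. Proposition \ref{prop:realization} gives $\exp (G') = n_r$ and $\mathsf r (G') \le r$, and Claim \ref{C1} completes the proof.
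\end{proof}

\end{document}
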